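\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}
{\begin{trivlist}\item[]{{\sc Proof.}}}{\hfill$\Box$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Hegselmann-Krause dynamics in the maximum norm\\ does not freeze in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}\small
Keywords: opinion dynamics, bounded confidence, freezing time, truth seekers
\end{center}

\begin{abstract}
\noindent
With Euclidean confidence regions, the Hegselmann-Krause dynamics of $n$ individuals freezes after polynomially many steps in every dimension. We prove that this fails for the maximum norm. In a suitable fixed dimension the dynamics can keep moving for $\exp(n^c)$ steps, where $c>0$ is a constant, although all individuals use the same confidence radius and equal weights. The bound survives perturbations of size $1/n$ of the starting opinions. A truth seeker can be kept far from the truth for equally long.
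\end{abstract}

\section{Introduction}

We answer in the negative the question whether the Hegselmann-Krause dynamics freezes in polynomial time in every finite-dimensional normed space. Our contribution: for the maximum norm in a fixed dimension, the freezing time of $n$ individuals can exceed $\exp(n^c)$.

In the \emph{bounded-confidence model} \cite{HK02}, every individual repeatedly adopts the mean of all opinions within a given distance of its own. If opinions are vectors, a norm has to be chosen. The maximum norm says that two individuals listen to each other if they are close on every issue, and it has been used since the early multidimensional studies \cite{Fortunato,Lorenz}. For every norm the dynamics freezes after finitely many steps \cite{NT,PT}.

Chazelle \cite{Chazelle} formulated the model for confidence regions that are Euclidean balls or have some other shape. He bounded the freezing time by $n^{O(n)}$ and asked whether a polynomial bound holds in each constant dimension. For Euclidean balls it does, by a theorem of Bhattacharyya, Braverman, Chazelle and Nguyen \cite{BBCN}. Their bound was improved by Etesami and Ba\c{s}ar \cite{EB}, and then to $O(n^4)$ by Martinsson \cite{Martinsson}. These proofs use a quadratic energy \cite{RMF}, which needs an inner product. For general norms, as far as we know, nothing was known between $n^{O(n)}$ and the quadratic lower bound on the line \cite{WH}.

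The same question arises for \emph{truth seekers} \cite{HK06}, who are also attracted by a fixed opinion, the truth. Kurz and Rambau \cite{KR} proved that on the line all truth seekers converge to the truth. They also showed that the truth seekers get within twice the confidence radius of it in a time polynomial in the parameters. They asked for a Lyapunov function and for an extension to normed spaces. Convergence does extend to higher dimensions \cite{Chazelle}. We show that the polynomial time bound does not.

Two earlier observations are close to our argument. First, averaging along a \emph{prescribed} sequence of undirected graphs can be exponentially slow if the degrees fluctuate \cite{OT}. In our model, however, the opinions have to generate the graphs themselves. Second, Proskurnikov and Zabarianska \cite{PZ} (see also \cite{ZP}) showed that in non-Euclidean norms one individual can cycle forever among stationary ``anchors''. Their anchors stay put because they have a smaller confidence radius, and unequal radii can destroy convergence even on the line \cite{ET}. With a common radius, each visit pulls an anchor out of place. Making it a large group of individuals delays the damage only by a polynomial factor.

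We also use one moving individual, the \emph{token}, among large groups, but we let the token repair the damage. The groups sit on a lattice, so that pulls from opposite sides almost cancel. The norm is designed so that the token executes a finite program. It measures the displacement of each group and pushes the group back, using fluctuations of its own degree. The outermost groups cannot be repaired. The program therefore contains a counter, stored in the displacements, which makes visits exponentially rare towards the boundary. In this last respect the construction resembles Vattani's lower bound for $k$-means \cite{Vattani}.

\section{Formal problem statement}

\begin{definition}
Let $\|\cdot\|$ be a norm on $\R^m$, let $\varepsilon>0$ be the \emph{confidence radius}, and let $h\in\R^m$ be the \emph{truth}. Individual $i\in\{1,\dots,n\}$ has a weight $\alpha_i\in[0,1]$ and an opinion $x_i(t)\in\R^m$. It \emph{sees} the individuals in $I_i(t)=\{j:\|x_j(t)-x_i(t)\|\le\varepsilon\}$, and
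\begin{equation}\label{eq:hk}
x_i(t+1)=\alpha_ih+\frac{1-\alpha_i}{|I_i(t)|}\sum_{j\in I_i(t)}x_j(t).
\end{equation}
Individuals with $\alpha_i>0$ are \emph{truth seekers}. If there are none, (\ref{eq:hk}) is the Hegselmann-Krause dynamics, and its \emph{freezing time} is the least $t$ with $x_i(t+1)=x_i(t)$ for all $i$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are $m\in\mathbb{N}$ and $c>0$ with the following property. For every sufficiently large $n$ there are $n$ starting opinions in $(\R^m,\|\cdot\|_\infty)$ for which the Hegselmann-Krause dynamics with $\varepsilon=1$ has freezing time at least $\exp(n^c)$. This remains true if every starting opinion is moved arbitrarily by at most $1/n$.
\end{theorem}

\begin{theorem}\label{thm:truth}
There are $m\in\mathbb{N}$ and $c>0$ with the following property. For every sufficiently large $n$ there is a system (\ref{eq:hk}) in $([0,1]^m,\|\cdot\|_\infty)$ with $1/n\le\varepsilon\le n^{-c}$ and a single truth seeker, of weight $\alpha_1=1/n$, such that $\|x_1(t)-h\|_\infty\ge c$ for all $t\le\exp(n^c)$.
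\end{theorem}

For these parameters and $m=1$, the truth seeker is within $2\varepsilon$ of the truth after $O(n^4)$ steps \cite[Corollary~1]{KR}.

In Euclidean space, the barycenter of points in a unit ball is within distance $1$ of at least one of them. The maximum norm behaves differently, as the following variant of the escape mechanism of \cite{PZ} shows.

\begin{example}
Let $\varepsilon=1$. Put one individual at the origin of $\R^5$, and put $M\ge2$ individuals at each of the five points $(1,1,1,1,1)-2e_i$. The single individual sees all five groups, and the groups do not see each other. After one step its distance from each group is $\frac{3M}{5M+1}+\frac{M}{M+1}>1$. It has left behind everybody who attracted it.
\end{example}

\section{The crucial objects}

Let $\varepsilon=1$. We work in $\R^d$, with a norm whose unit ball is an intersection of $m$ \emph{slabs} $|y(x)|\le\tau$. The map $\Phi:x\mapsto(y(x)/\tau)_{\text{slabs}}$ is a linear isometry into $(\R^m,\|\cdot\|_\infty)$, so it commutes with the dynamics. Neither $d$ nor the slabs will depend on $n$.

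The number $d$ is odd and large. Coordinates are indexed by $0,\dots,d-1$ modulo $d$, and linear functionals are identified with vectors. We write $\one$ for the all-ones vector and put $\sigma_j=(-1)^j$ for $0\le j<d$. In Lemmas \ref{lem:words} and \ref{lem:norm}, asymptotic notation refers to $d\to\infty$ and is uniform over all states.

\begin{definition}
A point of $\mathbb{Z}^d$ is a \emph{cell} if its coordinate sum is even, and a \emph{site} otherwise. Put $v_l=e_l+e_{l+1}$. The set $V$ consists of the \emph{short} vectors $\pm e_j$ and the \emph{long} vectors
$$\pm(v_l+\sigma_je_j),\qquad j\notin\{l-1,l,l+1,l+2\}.$$
We also put
$$c_l=\sigma_{l+3}e_{l+3},\qquad p_l=v_l+c_l,\qquad p_*=v_0+\sigma_4e_4,$$
$$y_l(x)=x_l+\tfrac1{100}(x_{l+1}+\sigma_{l+3}x_{l+3}).$$
\end{definition}

A long vector has exactly one pair of adjacent nonzero coordinates, so its representation is unique. We have $y_l(p_l)=1.02$ and $\|x\|_\infty\le2\max_l|y_l(x)|$.

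The token will carry its memory in its precise position near a cell. A \emph{word} is a vector $w\in\{-1,0,1\}^d$. It has $|w|$ nonzero coordinates and defines the set $S(w)=\{w_je_j:w_j\ne0\}$ with barycenter $w/|w|$. A \emph{plain word} is a uniformly random word. For $\omega=\pm1$, an \emph{$\omega$-word} has independent coordinates, equal to $\omega\sigma_j$ with probability $2/3$ and to $0$ otherwise.

\begin{definition}
A \emph{program} is a finite flow chart of instructions of four kinds:
\begin{itemize}
\item $\mathrm{move}(l,\omega)$ with $\omega=\pm1$, and $\mathrm{push}(l,\kappa)$ with $\kappa\in\{\pm\frac1{20},\pm1\}$. These have one successor.
\item $\mathrm{sense}(l)$, and $\mathrm{compare}(i)$ with an integer $i$. These \emph{tests} have one successor for each of the answers yes and no.
\end{itemize}
\end{definition}

We expand a program into \emph{states}. A state is a set $S\subset V$ with barycenter $q_S$, together with a \emph{view} $\Gamma(S)\subset V$. The intention is that a token in state $S$ at cell $z$ lies near $z+q_S$ and sees the groups at the sites $z+\Gamma(S)$. We call $q_S-p$ the \emph{nominal pull} on the site $z+p$. We say that $S$ is \emph{followed} by $S'$ if $\Gamma(S)=S'$ and the next state is $S'$ at the same cell.

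\begin{definition}\label{def:states}
Let $N$ be a multiple of $20$. Each instruction has its own \emph{entry state} $S(w)$, with $w$ plain, and further states as follows. All random choices are independent unless stated otherwise.
\begin{enumerate}
\item $\mathrm{move}(l,\omega)$. Take an $\omega$-word $w'$ and set its coordinates $l-1,\dots,l+4$ to zero. The view of the entry state is $\omega v_l+S(w')$. The next state is $S(w')$ at the cell $z+\omega v_l$. It is followed by the entry state of the successor.
\item Tests. Put $p=p_l$ for $\mathrm{sense}(l)$ and $p=p_*$ for $\mathrm{compare}(i)$. Set $w$ to zero on the support of $p$, and for $\mathrm{compare}(i)$ set $w_7=w_8=1$. Take a plain word $w'$, set it to zero on the support of $p$, and define the \emph{twins}
$$S^{\rm no}=S(w'),\qquad S^{\rm yes}=S(w')\cup\{p\}.$$
The view of the entry state is $S^{\rm yes}$, but the site $z+p$ is \emph{tested}: the next state is $S^{\rm yes}$ if it is seen and $S^{\rm no}$ otherwise. The state $S^{\rm no}$ is followed by the set of a $(+1)$-word, and $S^{\rm yes}$ by the set of a $(-1)$-word. These two words are set to zero on the support of $p$ and on the adjacent coordinates. Their sets are followed by the entry states of the respective successors.
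\item $\mathrm{push}(l,\kappa)$. The entry state is followed in turn by
$$S(w^1),\,S(\hat w^1),\,\dots,\,S(w^N),\,S(\hat w^N),$$
and then by the entry state of the successor. These words are plain, with one dependence. For $i\le|\kappa|N$, the coordinate $\hat w^i_{l+3}$ equals $\sigma_{l+3}$ if $w^i_l=\operatorname{sgn}\kappa$, equals $-\sigma_{l+3}$ if $w^i_l=0$, and is zero otherwise. The $2N$ steps in which the sets $S(w^i)$ and $S(\hat w^i)$ are seen are the \emph{push steps}.
\end{enumerate}
The word of a state $S$ is denoted by $w_S$. Twins share the word $w'$.
\end{definition}

Put $\gamma=(1-3^{-d})/(2d)$.

\begin{lemma}\label{lem:words}
Let $C_0$ be an absolute constant. Suppose that the program has at most $d^{C_0}$ instructions and that $d\le N\le d^{C_0}$. For large $d$ the words can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] Every state has $\|q_S\|_\infty=O(1/d)$, $\|q_S\|_1\le1+o(1)$, $\ip{\one}{q_S}=o(1)$ and $\ip{w_S}{q_S}=1-o(1)$. Entry states also have $\ip{\sigma}{q_S}=o(1)$.
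\item[(b)] If $S\ne S'$ are not twins, then $|\ip{w_S}{q_{S'}}|\le3/4$.
\item[(c)] For every short vector $c$, the nominal pulls on $z+c$ in the push steps of an instruction $\mathrm{push}(l,\kappa)$ sum to
$$-\tfrac23Nc+\begin{cases}\kappa N\gamma\,e_l&\text{if }c=c_l,\\0&\text{otherwise,}\end{cases}$$
up to an error of at most $N^{2/3}$ in each coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
The expectation of $|w|$ is $\frac23d+O(1)$. That of $\ip{\one}{w}$ is $O(1)$, and so is that of $\ip{\sigma}{w}$ for plain words. The inner product of two different words has expectation at most $\frac49d+O(1)$ in absolute value. By Hoeffding's inequality, each of these quantities deviates by more than $d^{2/3}$ with probability $\exp(-\Omega(d^{1/3}))$. Adding a test vector to a state changes its barycenter by $O(1/d)$ in $\|\cdot\|_1$. A union bound over the polynomially many states gives (a) and (b).

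For (c), write $q(w)=w/|w|$ and $q(0)=0$. Each word of the push, taken by itself, is uniform. If the token is in state $S(w)$ and sees $S(w')$, the expected nominal pull on $z+c$ is therefore
$$-\tfrac13c+\mathbb{E}\big[1_{\{c\in S(w')\}}\,q(w)\big].$$
The last term is zero if the event $c\in S(w')$ is independent of $w$. By sign symmetry it is also zero if this event is $w_l=0$. The remaining case is $c=c_l$ in one of the $|\kappa|N$ dependent pairs. There the event is $w_l=\operatorname{sgn}\kappa$, and by symmetry the term equals $(\operatorname{sgn}\kappa)\gamma e_l$. So the displayed vector in (c) is the expectation of the sum.

Changing the entry word or one of the independent pairs $(w^i,\hat w^i)$ changes each coordinate of the sum by $O(1)$. By the bounded differences inequality, a deviation larger than $N^{2/3}$ has probability $\exp(-\Omega(N^{1/3}))$. Another union bound finishes the proof.
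\end{proof}

Thus a push pulls all neighboring sites equally towards the cell, and gives one of them an extra kick in a chosen direction. We fix such words and construct a norm that produces the intended views.

The \emph{in-vectors} are the vectors $p-q_S$ with $p\in\Gamma(S)$. The \emph{out-vectors} are the vectors $p-q_S$ with $p$ a site not in $\Gamma(S)$, together with all nonzero cells. The latter are the differences of distinct sites. Put $\theta=1/200$.

\begin{lemma}\label{lem:norm}
There is $\rho>0$ such that for every sufficiently small $\eta>0$ there is a finite family of slabs, including all $|x_j|\le3/2$, with the following properties.
\begin{enumerate}
\item[(a)] For every out-vector, its $\rho$-neighborhood in $\|\cdot\|_\infty$ is disjoint from one of the slabs.
\item[(b)] For every in-vector, all slab inequalities hold on its $\rho$-neighborhood, with one exception if it belongs to a tested site. For $\mathrm{sense}(l)$ the exceptional inequality is $y_l(x)\le y_l(p_l)$. For $\mathrm{compare}(i)$ with entry word $w$ it is
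\begin{equation}\label{eq:compare}
\ip{p_*-\theta w+\theta(e_7-e_8)}{x}\le3+\theta-\frac{\theta\eta}{|w|}\Big(i+\frac12\Big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the finite set of in-vectors and their negatives. Its elements have the form $p'-q'$ with $p'\in V$ and $q'=\pm q_{S'}$. If $p'$ is long, then $S'$ is an entry state.

The slabs $|x_j|\le3/2$ contain $E$ in their interior. They exclude, with a uniform margin, every out-vector whose lattice part $p$ has $\|p\|_\infty\ge2$. For each of the finitely many other out-vectors $x$ we find a functional $y$ with $y(x)>\max_Ey$. Since $E=-E$, a threshold strictly between these two values defines the required slab.

\smallskip
\emph{Step 1: separating lattice points.} For a word $p$ with $|p|=1$ or $|p|\ge3$ we construct $f_p$ such that
\begin{equation}\label{eq:fp}
f_p(p)\ge f_p(p')+\tfrac1{20}\quad(p'\in V\setminus\{p\}),\qquad f_p(q_S)=o(1)\quad\text{for all }S.
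\end{equation}
If $|p|\ge3$, let $f_p$ be the restriction of $p$ to $\min\{|p|,4\}$ of its nonzero coordinates. For short vectors put
$$f_{e_j}=e_j-\tfrac14(e_{j-1}+e_{j+1})-\tfrac1{20}\sigma_j\one,\qquad f_{-e_j}=-f_{e_j}.$$
Then $f_{e_j}(e_j)\ge0.95$. For $p'\in V\setminus\{e_j\}$ there are three cases.
\begin{itemize}
\item If $p'_j\le0$, then $f_{e_j}(p')\le\frac12+\frac3{20}$.
\item If $p'_j=1$ and $j$ belongs to the adjacent pair of $p'$, then one neighboring coordinate is $1$ and the other is $0$. So $f_{e_j}(p')\le\frac34+\frac3{20}=0.9$.
\item Otherwise $p'=e_j+\sigma_jv_l$ and $p'_{j\pm1}=0$. So $f_{e_j}(p')=f_{e_j}(e_j)-\frac1{10}$.
\end{itemize}
Together with Lemma~\ref{lem:words}(a) this proves (\ref{eq:fp}). The functional $f_p$ deals with the out-vectors $p-q_S$ where $p\notin V$, and with the cells $p$ where $|p|\ge4$.

\smallskip
\emph{Step 2: out-vectors $x=p-q_S$ with $p\in V$.} Take $y=f_p-\theta w_S$, so that $y(x)=y(p)+\theta+o(1)$. Let $p'-q'\in E$. If $p'\ne p$, then
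$$y(x)-y(p'-q')\ge\tfrac1{20}-6\theta-o(1)>0.$$
If $p'=p$, then $y(x)-y(p-q')=\theta(1-\ip{w_S}{q'})+o(1)$. By Lemma~\ref{lem:words} this is at least $\theta/4-o(1)$, unless $q'$ is the barycenter of the twin of $S$.

In that case $p$ lies in the view of the twin. So $p=\omega\sigma_je_j$, where $\omega=-1$ if $S=S^{\rm no}$ and $\omega=+1$ if $S=S^{\rm yes}$. Let $\bar p$ be the test vector. It vanishes at $j-1,j,j+1$, it is orthogonal to $w_S$, and $\ip{\one}{\bar p}\in\{1,3\}$. The difference $q_{S^{\rm yes}}-q_{S^{\rm no}}$ is a positive multiple of $\bar p-q_{S^{\rm no}}$, and
$$y(\bar p-q_{S^{\rm no}})=-\tfrac{\omega}{20}\ip{\one}{\bar p}+\theta+o(1)$$
has the sign $-\omega$. In both cases $y(q'-q_S)>0$, as required.

\smallskip
\emph{Step 3: cells $p=\omega e_j+\omega'e_k$ with $j\ne k$.} If $j$ and $k$ are not adjacent, take
$$y=p-\tfrac\omega8(e_{j-1}+e_{j+1})-\tfrac{\omega'}8(e_{k-1}+e_{k+1}).$$
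Then $y(p)=2$ and $y(q')=o(1)$. Suppose that $p'\in V$ agrees with $p$ at both $j$ and $k$. Its third nonzero coordinate is then adjacent to exactly one of them and has the same sign, so $y(p')=2-\frac18$. All other $p'\in V$ have $y(p')\le\frac32$.

If $k=j+1$, take $y=p-\frac\omega8\sigma$, so that $y(p)\ge\frac74$. If $p'$ agrees with $p$ at $j$ and $k$, then $p'=p+\omega\sigma_ie_i$ for some $i$, and $y(p')=y(p)-\frac18$. Moreover $y(q')=o(1)$, because $q'$ comes from an entry state. In all other cases $y(p'-q')\le1+\frac38+\frac18+o(1)$.

\smallskip
\emph{Step 4: tests.} Add the slabs given by the inequalities in (b). The vectors $\pm p_l$ and $\pm p_*$ do not occur in the view of any move. Hence the only elements of $E$ with $p'=p_l$ are the tested vectors of the instructions $\mathrm{sense}(l)$. All other elements have $y_l\le1.01+o(1)<y_l(p_l)$.

The left-hand side of (\ref{eq:compare}) is at most $2+6\theta+o(1)$ on the elements of $E$ with $p'\ne p_*$. By Lemma~\ref{lem:words}(b) it is at most $3+\frac34\theta+o(1)$ on the tested vectors of the other compare instructions. These margins do not shrink as $\eta\to0$, so $\rho$ can be chosen independently of $\eta$.
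\end{proof}

From now on $\R^d$ carries the norm defined by these slabs. We place the individuals as follows. Let $K$ be a positive integer, fixed along with the program. Each site $a$ in some finite set has a number $\lambda(a)\in\{0,\dots,K-1\}$ and carries a \emph{group} of
$$\mu(a)=M(1+\eta\lambda(a))$$
individuals with a common opinion $x_a(t)=a+u_a(t)/M$. Here $1/\eta$ is an integer dividing $M$. The token has opinion $\xi(t)$ and is the only possible truth seeker. We assume that its weight $\alpha$ satisfies $\alpha\|h-x\|_\infty\le1/M$ on the convex hull of the opinions.

We say that the token \emph{is in state $S$ at cell $z$} if
\begin{equation}\label{eq:token}
\Big\|\xi(t)-\frac{\sum_{b\in z+S}\mu(b)x_b(t)}{\sum_{b\in z+S}\mu(b)}\Big\|_\infty\le\frac4M.
\end{equation}
At time $0$ it is in the entry state of the first instruction at cell $0$, and $\|u_a(0)\|_\infty\le1$ for all $a$. For a parameter $\delta>0$, a time $t$ is \emph{regular} if $\|u_a(t')\|_\infty\le\delta M$ for all $a$ and all $t'\le t$.

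\begin{lemma}\label{lem:sim}
Let $\zeta>0$. Choose $\eta$ small enough, then $\delta$ small enough, and then $M$ large enough, all independently of the set of occupied sites. Suppose that all sites in the views reached by the program are occupied. Then the following hold at every regular time.
\begin{enumerate}
\item[(a)] No two groups see each other. The token sees the sites prescribed by its state and passes to the next state of Definition~\ref{def:states}.
\item[(b)] If $a$ is seen, then $u_a$ changes by the nominal pull, up to an error $\zeta$ in each coordinate. Otherwise $u_a$ does not change.
\item[(c)] At cell $z$, $\mathrm{compare}(i)$ answers yes if and only if $\lambda(z+e_7)-\lambda(z+e_8)>i$.
\item[(d)] At cell $z$, $\mathrm{sense}(l)$ with entry state $S$ answers yes if and only if $g\le0$, where $a=z+p_l$ and $g$ is a number with
$$\Big|g-y_l(u_a)+\frac{\sum_{b\in z+S}\mu(b)y_l(u_b)}{\sum_{b\in z+S}\mu(b)}\Big|\le5.$$
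The \emph{reference sites} $b\in z+S$ all satisfy $b_l=a_l-1$.
\end{enumerate}
Apart from the exceptional inequality of a sense instruction, the slab inequalities that decide who sees whom hold or fail with a positive margin independent of $M$.
\end{lemma}
\begin{proof}
We use induction on $t$. By (\ref{eq:token}) and regularity,
$$\|\xi-z-q_S\|_\infty=O(\eta K+\delta+1/M).$$
So the difference of two groups, or of a group and the token, lies within $\rho/2$ of the corresponding in-vector or out-vector. Lemma~\ref{lem:norm} then determines who sees whom, except for a tested site.

Whatever the token sees is within $3/2$ of it in $\|\cdot\|_\infty$. Hence its new opinion is within $\frac3{2M}+\frac1M$ of the weighted mean of the groups it sees, and each of these groups moves by at most $\frac3{2M}$. This gives (\ref{eq:token}) for the next state and proves (a). For a site that is seen, $u_a$ changes by $M(\xi-x_a)/(\mu(a)+1)$, which proves (b).

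The functional in (\ref{eq:compare}) equals $3$ on $p_*$. It equals $-\theta$ on the elements of $S(w)$, except that it is $0$ on $e_7$ and $-2\theta$ on $e_8$. Its value on $x_{z+p_*}-\xi$ is therefore
$$3+\theta-\frac{\theta\eta}{|w|}\Big(\lambda(z+e_7)-\lambda(z+e_8)+O(\eta K^2)\Big)+O\big(d(\delta+1/M)\big).$$
This proves (c), with a margin of at least $\theta\eta/(4d)$.

For (d) put $g=M\big(y_l(x_a-\xi)-y_l(p_l)\big)$. The entry word vanishes on the support of $p_l$. So $y_l(b-z)=0$ and $b_l=z_l=a_l-1$ for every reference site $b$. Now apply (\ref{eq:token}).
\end{proof}

\section{Proof of the theorems}

We now write a program that keeps the system regular for exponentially many steps.

As $d$ is odd, $2e_l=\sum_{i=0}^{d-1}(-1)^iv_{l+i}$, and the $v_l$ form a basis of the lattice of cells. Define a norm $r$ by $r(\sum_lt_lv_l)=\max_l|t_l|$. Then $r(e_l)=\frac12$, and hence
$$r(x)\le\tfrac12\|x\|_1,\qquad\|x\|_\infty\le2r(x).$$
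Put
$$W=d^6,\qquad P=3W,\qquad s=70d^3.$$
Let $J$ be a large integer, the only free parameter, and put $R=JP+2W$. The occupied sites are those with $r(a)\le R+5$.

Each shell of cells $\{r=k\}$ is connected by the steps $\pm v_l$, and each of its cells is one step away from the next shell. By Sekanina's theorem \cite{Sekanina}, the vertices of a finite connected graph can be listed, starting at any given vertex, so that consecutive vertices have distance at most $3$. We can therefore list the cells with $r\le R$ in order of nondecreasing $r$, so that consecutive cells are at most three moves apart. This list is the \emph{route}. For $1\le j\le J$, the first cell of the shell $r=jP$ on the route is \emph{gate} $j$.

The \emph{label} of a route cell $z$ records the moves to the next and to the previous cell, the residue of $r(z)$ modulo $P$, and whether $z$ is the origin, gate $J$, another gate, or none of these. There are at most $K=4P(2d+1)^6$ labels, and we identify them with residues modulo $K$. Choose $\lambda$ so that
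$$\lambda(z+e_7)-\lambda(z+e_8)\equiv\text{label of }z\pmod K$$
for all route cells. This can be done successively along each line parallel to $e_7-e_8$. By Lemma~\ref{lem:sim}(c), the token can read the label of its cell with $2K$ compare instructions.

\begin{definition}
The program repeats the following \emph{sweep}. The token starts at the origin in mode \emph{open} and follows the route. At each cell $z$ it reads the label and determines the \emph{level} $\beta(z)$. The level is $W$ in mode open. After the mode has been \emph{closed} at gate $j$, the level is
\begin{equation}\label{eq:level}
\beta(z)=\max\big\{0,\min\{W,\;jP+2W-r(z)\}\big\},
\end{equation}
which the token can compute from $r(z)$ modulo $P$.

If $\beta(z)=0$, the token follows the route back to the origin, only reading labels and moving, and the sweep ends. Otherwise it \emph{serves} $z$ by doing the following for $l=0,\dots,d-1$.
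\begin{enumerate}
\item It makes a \emph{probe}: it moves to $z-v_l$, executes $\mathrm{sense}(l)$, and moves back. The tested site is $z+c_l$. Put $\omega=+1$ if the answer is yes and $\omega=-1$ otherwise.
\item It executes $\mathrm{push}(l,\omega/20)$ exactly $\beta(z)$ times.
\end{enumerate}
There is one exception. If $z$ is a gate and $l=0$, the pushes are $\mathrm{push}(0,\omega)$, and the mode is closed if $\omega=-1$ or if $z$ is gate $J$. The probe in this case is the \emph{gate probe}.
\end{definition}

The flow chart only has to remember the direction of travel, the mode, the current label, $l$, $\omega$ and counters of polynomial size. So it has $d^{O(1)}$ instructions and does not depend on $J$ or $N$. We arrange that the sense instruction of a probe depends only on the label, the mode and $l$. In particular, \emph{all gate probes of a given gate use the same reference sites}.

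Every sweep is closed at some gate $j$. Formula (\ref{eq:level}) then gives the level of every cell in that sweep, with level $0$ for the cells that are not served.

While the token reads, serves or leaves a route cell $z$, it sees only sites $a$ with $\|a-z\|_1\le9$. All these sites are occupied. For a given site there are at most $(2d+1)^9$ such cells. Hence there is a bound $L=d^{O(1)}$, independent of $J$ and $N$, on the number of steps of a sweep that see a given site and are not push steps.

We now fix the constants. Choose a multiple $N$ of $20$, polynomial in $d$, such that
\begin{equation}\label{eq:N}
2d^2WN^{2/3}+4L+2\le N.
\end{equation}
Fix a large $d$ and the words of Lemma~\ref{lem:words}. Choose $\eta$ and $\delta$ according to Lemma~\ref{lem:sim} with $\zeta=1/(4d^2WN+2L)$. Put
$$A=WN\gamma\ge\tfrac13Nd^5,\qquad B=9d^2WN\le27d^3A,\qquad C=6B+2sNd+5.$$
None of these constants depends on $J$. Finally, let $M$ be the least multiple of $1/\eta$ with $\delta M\ge2C(4R+21)$. Thus $M=\Theta(R)$.

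In one sweep a site is seen in at most $4d^2WN+L$ steps, and each step changes $u_a$ by at most $2$ in $\|\cdot\|_\infty$. So $u_a$ varies by at most $B$ during a sweep. Over a complete sweep most of this motion cancels. The next two lemmas concern steps taken at regular times.

\begin{lemma}\label{lem:sweep}
Let $\Delta u_a$ be the change of $u_a$ in a complete sweep. Put $\beta=\beta(a-c_l)$, and let $\kappa_l$ be the second argument of the pushes with index $l$ at the cell $a-c_l$, or $0$ if there are none. Then
\begin{equation}\label{eq:sweep}
\big|y_l(\Delta u_a)-N\gamma\beta\kappa_l\big|\le\tfrac1{50}N\gamma\beta+2Nd.
\end{equation}
If $a$ is the tested site or a reference site of a gate probe, the same holds, with $\beta=W$, for the change between two consecutive gate probes of that gate.
\end{lemma}
\begin{proof}
Push steps see $a$ only at the cells $a\pm e_i$, and at a cell $z$ there are $d\beta(z)$ pushes. By Lemma~\ref{lem:words}(c), Lemma~\ref{lem:sim}(b) and (\ref{eq:N}),
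$$\Delta u_a=\tfrac23Nd\sum_i\big(\beta(a+e_i)-\beta(a-e_i)\big)e_i+N\gamma\sum_k\beta(a-c_k)\kappa_ke_k,$$
up to an error of at most $N$ in each coordinate. Any two of the cells $a\pm e_i$ have $r$-distance at most $1$, so their levels differ by at most $1$. The first sum and the error thus contribute at most $Nd$ to each coordinate. Now apply $y_l$. The terms with $k\ne l$ contribute at most $\frac2{100}N\gamma(\beta+1)$, and (\ref{eq:sweep}) follows.

For the last statement, consider gate $j$. The sites in question have $\ell_1$-distance at most $3$ from it. They can only be seen from route cells with $|r(z)-jP|\le6$. A sweep closed at an earlier gate does not reach these cells, and every other sweep serves all of them at level $W$. The order of service is always the same. So between two consecutive gate probes each of these cells receives exactly one full set of pushes, and the sites are seen in at most $2L$ other steps. The calculation above applies unchanged.
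\end{proof}

The strong pushes at a gate make its answer oscillate.

\begin{lemma}\label{lem:gate}
Any $s$ consecutive gate probes of a given gate include both answers.
\end{lemma}
\begin{proof}
Let $g_1,g_2,\dots$ be the values of $g$ from Lemma~\ref{lem:sim}(d) at these gate probes, starting with the first one ever made. Put $\omega_k=+1$ if $g_k\le0$ and $\omega_k=-1$ otherwise.

Apply (\ref{eq:sweep}) with $l=0$. The tested site has $\kappa_0=\omega_k$, and each reference site has $|\kappa_0|=\frac1{20}$. The reference sites and their weights are the same each time. Therefore
$$|g_{k+1}-g_k-\omega_kA|\le\big(\tfrac1{50}+\tfrac1{20}+\tfrac1{50}\big)A+4Nd+10\le\tfrac1{10}A.$$
So each step changes $g_k$ by between $0.9A$ and $1.1A$, in the direction of $0$. In particular $|g_{k+1}|\le\max\{|g_k|,1.1A\}$.

Before the first gate probe, only one sweep has seen these sites. Hence $|g_1|\le2.04(B+1)+5\le60d^3A$, and so $|g_k|\le60d^3A$ for all $k$. A run of equal answers thus has length at most $1+60d^3/0.9<s$.
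\end{proof}

\begin{lemma}\label{lem:regular}
Let $T=\lfloor\exp((J-1)/(2s))\rfloor$. Throughout the first $T$ sweeps,
\begin{equation}\label{eq:barrier}
|y_l(u_a)|\le C\,(a_l+2R+11)\qquad\text{for all occupied sites $a$ and all $l$.}
\end{equation}
In particular, all these times are regular.
\end{lemma}
\begin{proof}
Since $|a_l|\le2R+10$, the right-hand side lies between $C$ and $C(4R+21)$. So (\ref{eq:barrier}) holds at time $0$, and it implies $\|u_a\|_\infty\le\delta M$. Suppose that it first fails at time $t$, within the first $T$ sweeps, for the pair $(a,l)$. All earlier times are regular, so the preceding lemmas apply to all steps before $t$.

\smallskip
\emph{The last gate is rarely reached.} Let $\nu_j$ be the number of gate probes of gate $j$ before time $t$. Then $\nu_1\le T$, and Lemma~\ref{lem:gate} gives $\nu_{j+1}\le\nu_j-\lfloor\nu_j/s\rfloor$. If $\nu_J\ge s$, then $\nu_j\ge s$ for all $j$, so $\nu_{j+1}\le(1-\frac1{2s})\nu_j$. This gives $\nu_J\le T\exp(-(J-1)/(2s))\le1$, a contradiction. Hence $\nu_J<s$.

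\smallskip
\emph{The site is served often enough.} Call a completed sweep \emph{good} if $\beta(a-c_l)=W$, and \emph{bad} if it sees $a$ but is not good. All other completed sweeps leave $u_a$ unchanged. If a sweep closed at gate $j$ is bad, then
$$jP+W<r(a)\le jP+2W+5.$$
This determines $j$ from $a$. For this $j$, sweeps closed at an earlier gate do not see $a$, and sweeps closed at a later gate are good. By Lemma~\ref{lem:gate} if $j<J$, and by $\nu_J<s$ if $j=J$, there are never $s$ bad sweeps without a good one in between.

\smallskip
\emph{The site is pushed back.} Put $U=y_l(u_a)$ and $X=C(a_l+2R+11)$. We treat the case $U(t)>X$; the case $U(t)<-X$ is symmetric. During one sweep $U$ varies by at most $2B$. Put
$$Y=X-C+5+2B.$$
Since $U(0)\le Y$, there is a last sweep begun before time $t$ that starts with $U\le Y$.

Consider a later completed sweep. If it makes a probe of $a$ with index $l$, then $U>X-C+5$ at that moment. The reference sites have $b_l=a_l-1$, so (\ref{eq:barrier}) gives $y_l(u_b)\le X-C$ for each of them. Thus $g>0$ and $\kappa_l\le-\frac1{20}$. By (\ref{eq:sweep}), whether or not there is such a probe, the sweep changes $U$ by at most
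$$-\tfrac3{100}N\gamma\,\beta(a-c_l)+2Nd.$$
This is at most $2Nd$ for a bad sweep. For a good sweep it equals $-\frac3{100}A+2Nd$, which is at most $-2sNd$ because $d$ is large. So each good sweep cancels the preceding run of bad ones, and all these completed sweeps together raise $U$ by at most $2sNd$.

Allowing $2B$ for the sweep that started with $U\le Y$ and $2B$ for the current sweep, we get
$$U(t)\le Y+4B+2sNd=X.$$
This is a contradiction.
\end{proof}

\begin{proof}(Proof of Theorems~\ref{thm:main} and~\ref{thm:truth}.)
There are $\Theta(R^d)$ groups of $\Theta(R)$ individuals each, where the implied constants now depend on the fixed $d$. Given $n$, choose the largest $J$ for which the groups and the token comprise at most $n$ individuals. Then $J$ and $R$ are of order $n^{1/(d+1)}$, and $n\ge10RM$ for large $n$. Place the remaining individuals at $-5Re_0$, where nobody else ever sees them during the first $T$ sweeps. Start with $u_a=0$, and with the token at the weighted mean in (\ref{eq:token}).

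Let $\alpha=0$. By Lemmas~\ref{lem:sim} and~\ref{lem:regular} the token performs $T$ sweeps, and in each of them it travels from the origin to gate $1$ and back. A frozen system stays frozen, so the freezing time is at least $T-1$. This exceeds $\exp(n^c)$ for every $c<1/(d+1)$ and large $n$. Applying $\Phi$ proves the first statement of Theorem~\ref{thm:main}.

\smallskip
Now move each starting opinion in $\R^m$ by at most $1/n$. The first instruction is a compare instruction, so by the margins in Lemma~\ref{lem:sim} the sets $I_i(0)$ do not change. Replacing the members of each group by their barycenter therefore does not affect the opinions at time $1$. So we may assume that each group starts at a single point. The same applies to the remaining individuals.

Among the coordinates of $\Phi$ are the $d$ independent functionals $y_l/1.02$. Hence each $X\in\R^m$ can be written uniquely as $\Phi(\pi X)+X^\perp$, where $\pi$ is linear and $X^\perp$ vanishes in these $d$ coordinates. Applying $\pi$ to the perturbed opinions gives a profile within $3/n\le1/M$ of the original one in $\|\cdot\|_\infty$. This profile satisfies (\ref{eq:token}) and $\|u_a(0)\|_\infty\le1$, so its trajectory also performs $T$ sweeps.

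The components $X^\perp$ start with size $O(1/n)$. They are updated by averaging and thus keep this size. They do not enter the exceptional inequalities of the sense instructions, and all other decisions have a margin independent of $n$. By induction on $t$, the perturbed system has the same sets $I_i(t)$ as its projection during these $T$ sweeps. This completes the proof of Theorem~\ref{thm:main}.

\smallskip
For Theorem~\ref{thm:truth}, give the token the weight $\alpha=1/n$ and put $h=5Re_0$. All opinions stay in $[-5R,5R]^d$, so $\alpha\|h-x\|_\infty\le10R/n\le1/M$, as Lemma~\ref{lem:sim} requires. During the first $T$ sweeps $\|\xi\|_\infty\le2R+12$. Because of the slab $|x_0|\le3/2$, the distance of the token from the truth is then at least $R$.

The map $\Phi$ sends $[-5R,5R]^d$ into $[-C'R,C'R]^m$ for a constant $C'$. Scale and translate this cube onto $[0,1]^m$. The confidence radius becomes $1/(2C'R)=\Theta(n^{-1/(d+1)})$, and the token stays at distance at least $1/(2C')$ from the truth. The theorem follows for sufficiently small $c$.
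\end{proof}

\section{Remarks}

The Euclidean bounds come from a Lyapunov function of polynomial range that drops by an inverse polynomial amount in all but polynomially many steps before freezing. By Theorem~\ref{thm:main}, no such function exists for the maximum norm in large dimension, whatever its form. By Theorem~\ref{thm:truth}, a Lyapunov function as asked for in \cite{KR} cannot yield polynomial bounds for truth seekers in all normed spaces either.

The only place where the geometry of the norm enters is Lemma~\ref{lem:norm}. Both theorems pass to all dimensions larger than $m$ by appending zero coordinates. Our $m$ is very large and our $c$ is very small. We do not know whether the freezing time for the maximum norm is polynomial in the plane, nor whether it can be as large as $2^{\Omega(n)}$ in some fixed dimension.

The proof also uses that the unit ball has flat faces: different sense instructions measure exactly the same functional $y_l$. It therefore does not cover the norms $\ell_q$ with finite $q$. Since the escape mechanism of \cite{PZ} exists for every $q\ne2$, we expect the Euclidean norm to be the only exception among them.

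\begin{conjecture}
For every $q\in[1,\infty)$ with $q\ne2$ there is a dimension in which the freezing time of the Hegselmann-Krause dynamics for the $\ell_q$-norm is not bounded by a polynomial in $n$.
\end{conjecture}

\end{document}
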